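\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage{mathtools, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\degleq}{\trianglelefteq}
\DeclareMathOperator{\subrank}{Q}
\DeclareMathOperator{\asympsubrank}{\widetilde{Q}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\asympSR}{\widetilde{SR}}
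\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\NGR}{NGR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Noncommutative Geometric Rank\\ and the Asymptotic Subrank of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slice rank and the geometric rank are upper bounds on Strassen's subrank of a tensor of order three. On powers of a tensor they grow at the same rate, and it is a central open problem whether this rate is the asymptotic subrank. Up to a factor two, the geometric rank is the largest $r$ for which there are slices $M_1, \ldots, M_r$ of the tensor such that the rank of $\sum_i M_i x_i$ is always at least the number of nonzero scalars $x_i$. We introduce the \emph{noncommutative geometric rank} by asking for the same inequality when the $x_i$ lie in any algebra with a Sylvester rank function.

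We prove that, for every tensor of order three over every field, the noncommutative geometric rank lies between the subrank and the asymptotic subrank. Its growth rate on powers is therefore exactly the asymptotic subrank. We then prove that it is polynomially smaller than the geometric rank: on a very general complex $d \times d \times d$ tensor it is $O((d^2 \log d)^{1/3})$. This follows from an obstruction to degeneration that remains valid when two of the legs share an identity matrix of arbitrary size, a setting in which neither dimension counts nor the quantum functionals give the bound. We do not decide whether asymptotic subrank and asymptotic slice rank are equal.
\end{abstract}

\tableofcontents

\section{Introduction}

The subrank $\subrank(f)$ of a tensor $f \in \FF^{d_1} \otimes \FF^{d_2} \otimes \FF^{d_3}$ is the largest $r$ for which linear maps on the three legs turn $f$ into the unit tensor $\langle r \rangle = \sum_{i=1}^r e_i \otimes e_i \otimes e_i$. Strassen \cite{Str87, Str88} introduced it, together with the asymptotic subrank
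\[
	\asympsubrank(f) = \lim_{n \to \infty} \subrank(f^{\otimes n})^{1/n},
\]
in his study of matrix multiplication. In this paper we describe the asymptotic subrank in terms of rank inequalities for a single matrix of linear forms, and we develop a method for refuting such inequalities. All our tensors have order three.

\subsection{Motivation: Going below the slice rank}

The Shannon capacity of a hypergraph is at most the asymptotic subrank of its adjacency tensor. In applications such as the cap set problem one bounds the subrank in turn by the slice rank $\SR(f)$, and one would like to know how much is lost in this step. In search of a sharper tool, Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ21} introduced the symmetric subrank and the symmetric quantum functional. They proved that, on symmetric complex tensors, the first grows at rate $\asympsubrank(f)$ and the second equals the asymptotic slice rank $\asympSR(f) = \lim_{n} \SR(f^{\otimes n})^{1/n}$. The symmetric theory thus leads back to the basic question:
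\begin{equation}\label{eq:question}
	\text{is } \asympsubrank(f) = \asympSR(f) \text{ for every tensor } f\text{?}
\end{equation}
The answer is yes for tight tensors \cite{Str91, CVZ23}. For a general complex $d \times d \times d$ tensor we have $\asympSR(f) = d$, while the exponent in Strassen's bound $\asympsubrank(f) \geq d^{2/3}$ \cite{Str88} has not been improved.

The other standard upper bounds on the subrank (geometric rank, analytic rank, $G$-stable rank) cannot help with \eqref{eq:question}. Each is within a constant factor of the slice rank, and so has the same growth rate (see \cite{CM22} and the discussion in \cite{ALP26}). This calls for an upper bound of a similar nature whose growth rate is the asymptotic subrank itself.

\subsection{From geometric rank to noncommutative geometric rank}

For $u \in \FF^{d_1}$ let $f(u)$ be the $d_2 \times d_3$ matrix obtained by contracting the first leg of $f$ with $u$. We call it a \emph{slice} of $f$. We define the \emph{noncommutative geometric rank} $\NGR(f)$ as the largest $r$ for which there are vectors $u_1, \ldots, u_r$ such that
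\begin{equation}\label{eq:main}
	\rk\bigl(f(u_1)x_1 + \cdots + f(u_r) x_r\bigr) \geq \rk(x_1) + \cdots + \rk(x_r)
\end{equation}
for all elements $x_1, \ldots, x_r$ of every $\FF$-algebra with a Sylvester rank function $\rk$. If $\FF$ is algebraically closed and we test \eqref{eq:main} only on scalars, then we recover the geometric rank $\GR(f)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ23} up to a factor two (Proposition~\ref{prop:commutative}).

Our first main result (Theorem~\ref{th:sandwich}) is that
\[
	\subrank(f) \leq \NGR(f) \leq \asympsubrank(f)
\]
for every tensor over every field. In particular, over the complex numbers,
\[
	\lim_{n \to \infty} \NGR(f^{\otimes n})^{1/n} = \asympsubrank(f) \qquad\text{whereas}\qquad \lim_{n \to \infty} \GR(f^{\otimes n})^{1/n} = \asympSR(f).
\]
The two sides of \eqref{eq:question} are thus governed by the same inequality. They differ only in the coefficients on which it is tested.

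\subsection{General tensors and catalysts}

Noncommuting coefficients make a large difference. Our second main result (Theorem~\ref{th:general}) is that a very general tensor $f \in (\CC^d)^{\otimes 3}$ satisfies
\[
	\NGR(f) = O\bigl((d^2 \log d)^{1/3}\bigr), \qquad\text{although}\qquad \GR(f) = d.
\]
We prove this in a stronger form that does not mention rank functions. Let $E_m$ be the $1 \times m \times m$ tensor whose only slice is the identity matrix. In the language of quantum information it is a maximally entangled state of the second and third party. We show, for all $r$, $m$ and $m'$, that
\[
	\text{if } f \otimes E_m \text{ degenerates to } \langle r \rangle \otimes E_{m'}, \text{ then } r^3 \Bigl(\frac{m'}{m}\Bigr)^2 = O(d^2 \log d).
\]
The point is that $m$ is unbounded. For $m = m' = 1$ it is known that a general tensor has subrank $\Theta(\sqrt d)$ \cite{DMZ24}, and the upper bound comes from counting parameters. For large $m$ the linear maps involved have far more parameters than $f$, and the count says nothing. The quantum functionals \cite{CVZ23} do not give the bound either, since they take equal values on $f \otimes E_m$ and $\langle d \rangle \otimes E_m$.

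Our proof uses that the slices of a random tensor form a quantum expander. The difficulty is that the maps in a degeneration can be arbitrarily ill-conditioned, so that spectral estimates do not apply to them directly. We overcome this by a change of basis on the $m$-dimensional spaces that is adapted to these maps.

\subsection{Related work}

Sylvester rank functions go back to Malcolmson \cite{Mal80}; see \cite{JL21} for an introduction. They are the states on an ordered monoid of matrices \cite{HL23}. The separation argument in Section~\ref{sec:asymptotic} is the standard one for such states \cite{GH76}, and it was used for amortized complexity measures in \cite{RZ21}. What we add is the passage from rank functions to degenerations of tensors, and from there to the asymptotic subrank. The direct sums of matrices of linear forms that appear in this passage are the semidirect sums of \cite{Li26}, which are central to the recent bound $\omega \leq 9/4$ \cite{OAI26}. We do not use the results of these two papers.

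The noncommutative geometric rank should not be confused with the noncommutative rank of a matrix space \cite{FR04}. The latter concerns the \emph{largest} rank of an evaluation and is within a factor two of its commutative counterpart. Inequality \eqref{eq:main} concerns \emph{all} evaluations.

For quantum expanders we refer to \cite{Has07, Pis14}. Spectral gaps were used to prove statements about dimensions of subspaces in \cite{LZ08}, and Elek \cite{Ele17} studied rank functions and non-amenability for Kronecker algebras. Our change of basis (Lemma~\ref{lem:balance}) is a regularized form of the minimization arguments of Kempf--Ness theory \cite{KN79} and operator scaling \cite{GGOW20}.

\section{Noncommutative geometric rank}\label{sec:definition}

In this section we rewrite the geometric rank as a rank inequality, define its noncommutative version, and compare the two with the subrank.

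We write $g \leq f$, and call $g$ a \emph{restriction} of $f$, if $g = (A^{(1)} \otimes A^{(2)} \otimes A^{(3)}) f$ for some matrices $A^{(i)}$ over $\FF$. We write $g \degleq f$, and call $g$ a \emph{degeneration} of $f$, if there are matrices $A^{(i)}$ over $\FF[\eps, \eps^{-1}]$ with $(A^{(1)} \otimes A^{(2)} \otimes A^{(3)}) f = g + O(\eps)$. Both relations are preorders \cite{Str87}. The product $f \otimes g$ is the Kronecker product, which again has order three.

\subsection{Geometric rank and Hamming weight}

Let $Z_j(f) = \{u \in \overline{\FF}^{d_1} : \rank f(u) \leq j\}$. The geometric rank is given by
\[
	\GR(f) = \min_{j \geq 0}\, \bigl(j + \codim Z_j(f)\bigr).
\]
It is monotone under restriction and satisfies $\subrank(f) \leq \GR(f) \leq \SR(f)$ \cite{KMZ23}. Over algebraically closed fields also $\SR(f) \leq 3 \GR(f)$ \cite{CM22}. Over $\CC$ the limit $\asympSR(f)$ exists \cite{CVZ23}, and so it is the growth rate of the geometric rank as well.

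\begin{proposition}\label{prop:commutative}
	Let $\FF$ be algebraically closed. Let $r$ be the largest number for which there are $u_1, \ldots, u_r \in \FF^{d_1}$ such that
	\[
		\rank \Bigl( \sum_{i=1}^r f(u_i) x_i \Bigr) \geq |\{i : x_i \neq 0\}| \quad \text{for all } x \in \FF^r.
	\]
	Then $\GR(f)/2 \leq r \leq \GR(f)$.
\end{proposition}
\begin{proof}
	Let $g \leq f$ be the tensor whose first leg indexes the matrices $f(u_1), \ldots, f(u_r)$. Every vector in $Z_j(g)$ has at most $j$ nonzero coordinates, so $\codim Z_j(g) \geq r - j$. Hence $\GR(f) \geq \GR(g) \geq r$.

	For the other inequality let $s = \lceil \GR(f)/2 \rceil$. We may assume $s \geq 1$. The closed cone $Z_{s-1}(f)$ has codimension at least $\GR(f) - s + 1 \geq s$, so a general subspace of dimension $s$ meets it only in $0$. Every nonzero vector of this subspace gives a slice of rank at least $s$. Any basis of the subspace therefore shows that $r \geq s$.
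\end{proof}

\subsection{Noncommutative coefficients}

The number of nonzero coordinates of $x$ is the sum of the ranks of the $1 \times 1$ matrices $x_i$. The inequality in Proposition~\ref{prop:commutative} therefore makes sense over any algebra in which matrices have a rank. Our algebras are associative and unital.

\begin{definition}[Sylvester rank function]
	A \emph{Sylvester rank function} on an $\FF$-algebra $R$ is a map $\rk$ from the set of matrices over $R$ to $\RR_{\geq 0}$ such that, whenever the sizes match,
	\begin{enumerate}[(S1)]
		\item zero matrices have rank $0$, and $\rk(1) = 1$,
		\item $\rk(XY) \leq \min\{\rk(X), \rk(Y)\}$,
		\item $\rk(X \oplus Y) = \rk(X) + \rk(Y)$,
		\item $\rk \left(\begin{smallmatrix} X & Z \\ 0 & Y \end{smallmatrix}\right) \geq \rk(X) + \rk(Y)$.
	\end{enumerate}
\end{definition}

Examples are the rank over a division algebra, and the usual rank divided by $m$ on the algebra of $m \times m$ matrices.

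\begin{definition}[Noncommutative geometric rank]\label{def:ngr}
	The \emph{noncommutative geometric rank} $\NGR(f)$ is the largest number $r$ for which there are $u_1, \ldots, u_r \in \FF^{d_1}$ such that \eqref{eq:main} holds for every $\FF$-algebra $R$, every Sylvester rank function $\rk$ on $R$, and all $x_1, \ldots, x_r \in R$.
\end{definition}

The definition singles out the first leg. All our results hold equally for the other two choices.

\begin{proposition}\label{prop:basic}
	For every tensor $f$ we have $\subrank(f) \leq \NGR(f) \leq \GR(f)$.
\end{proposition}
\begin{proof}
	Suppose that $(A \otimes B \otimes C) f = \langle r \rangle$, and let $u_1, \ldots, u_r$ be the rows of $A$. Then $B \bigl(\sum_i f(u_i) x_i\bigr) C^T = \diag(x_1, \ldots, x_r)$, so \eqref{eq:main} follows from (S2) and (S3). For the second inequality take $R = \overline{\FF}$ and apply Proposition~\ref{prop:commutative} over $\overline{\FF}$.
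\end{proof}

\begin{example}
	Let $f$ be the $3 \times 3 \times 3$ tensor with
	\[
		f(x) = \begin{pmatrix} x_1 & x_3 & 0 \\ 0 & x_2 & 0 \\ 0 & 0 & x_3 \end{pmatrix}.
	\]
	Then $\NGR(f) = 3$ by (S4). The slices of rank one span only the plane $x_3 = 0$, so $f$ is not isomorphic to $\langle 3 \rangle$ and $\subrank(f) = 2$.
\end{example}

\begin{example}
	A choice of slices may pass the test on scalars and fail it on matrices. Let $a = 2m-1$ and let $f(u)$ be the matrix of multiplication by the polynomial $u(t)$, of degree less than $a$, on the polynomials of degree less than $a$. Take $u_i = t^{i-1}$ for $1 \leq i \leq a$. Every nonzero scalar combination of these slices has rank $a$, so \eqref{eq:main} holds for scalars.

	Now define $m \times m$ matrices $x_i$ by $\sum_i x_i t^{i-1} = v v^T$, where $v = (1, t, \ldots, t^{m-1})^T$. Their ranks sum to $m^2$. Multiplication by $v v^T$ factors through the polynomials of degree less than $3m - 2$. So \eqref{eq:main} fails for $m \geq 3$.
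\end{example}

\section{Asymptotic subrank}\label{sec:asymptotic}

In Section~\ref{sec:definition} we saw that the noncommutative geometric rank is an upper bound on the subrank. We now prove that it is a lower bound on the asymptotic subrank.

\begin{theorem}\label{th:sandwich}
	For every tensor $f$ over every field we have $\subrank(f) \leq \NGR(f) \leq \asympsubrank(f)$, and
	\[
		\lim_{n \to \infty} \NGR(f^{\otimes n})^{1/n} = \sup_n\, \NGR(f^{\otimes n})^{1/n} = \asympsubrank(f).
	\]
\end{theorem}

For a symmetric complex tensor this limit is then also the asymptotic symmetric subrank, by the result of \cite{CFTZ21} recalled in the introduction.

Theorem~\ref{th:sandwich} rests on the fact that a rank inequality which holds over all algebras is always explained by a degeneration. Recall that $E_m = e_1 \otimes \sum_{j=1}^m e_j \otimes e_j \in \FF^1 \otimes \FF^m \otimes \FF^m$.

\begin{theorem}\label{th:duality}
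	Let $r = \NGR(f)$ and $0 < \delta < 1$. Then there are positive integers $m$ and $m'$ with $m' \geq (1-\delta) m$ such that $\langle r \rangle \otimes E_{m'} \degleq f \otimes E_m$.
\end{theorem}

\subsection{From monotones to rank functions}

Fix $r \geq 1$ and variables $x_1, \ldots, x_r$. A \emph{pencil} is a matrix, possibly empty, whose entries are linear forms in these variables. For pencils we write $N \leq M$ if $N = AMB$ for matrices $A, B$ over $\FF$. We write $N \degleq M$ if $AMB = N + O(\eps)$ for matrices $A, B$ over $\FF[\eps, \eps^{-1}]$. Note that the variables are left untouched. Both relations are preorders and are compatible with the block diagonal sum $\oplus$. We write $mM$ for the block diagonal sum of $m$ copies of $M$, and we set
\[
	D = \diag(x_1, \ldots, x_r).
\]
A pencil $M$ is the same thing as a tensor with first leg $\FF^r$. In these terms $D = \langle r \rangle$ and $mM = M \otimes E_m$.

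A sum of $m$ restrictions of $M$ of the same size is a restriction of $mM$. In particular, every pencil is a restriction of a multiple of $D$.

\begin{definition}[Monotone]
	A \emph{monotone} is a map $\mu$ from pencils to $\RR_{\geq 0}$ such that $\mu(M \oplus N) = \mu(M) + \mu(N)$, and $\mu(N) \leq \mu(M)$ whenever $N \degleq M$.
\end{definition}

For example, the rank over the field $\FF(x_1, \ldots, x_r)$ is a monotone. Every monotone vanishes on zero pencils, since $0 \oplus 0 \leq 0$. The next lemma shows that monotones are given by rank functions.

\begin{lemma}\label{lem:realize}
	Let $\mu$ be a monotone with $\mu(D) > 0$. Then there are an $\FF$-algebra $\Lambda$, a Sylvester rank function $\rk$ on $\Lambda$, elements $\xi_1, \ldots, \xi_r \in \Lambda$ and a number $\kappa > 0$ such that $\rk(N(\xi_1, \ldots, \xi_r)) = \mu(N)/\kappa$ for every pencil $N$.
\end{lemma}
\begin{proof}
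	Let $\Lambda$ be the Kronecker algebra. It consists of the matrices $\left(\begin{smallmatrix} a & \ell \\ 0 & b \end{smallmatrix}\right)$ with $a, b \in \FF$ and $\ell$ a linear form. Let $\xi_i = \left(\begin{smallmatrix} 0 & x_i \\ 0 & 0 \end{smallmatrix}\right)$. A $p \times q$ matrix over $\Lambda$ is a triple $X = (A, N, B)$, where $A, B \in \FF^{p \times q}$ and $N$ is a $p \times q$ pencil. Matrix multiplication is given by
	\[
		(A, N, B)(A', N', B') = (AA',\, AN' + NB',\, BB').
	\]
	Let $x$ denote the row $(x_1, \ldots, x_r)$. To $X$ we associate the pencil
	\[
		\widehat X = \begin{pmatrix} A \otimes x & N \\ 0 & B \otimes x^T \end{pmatrix}.
	\]
	Set $\kappa = \mu(\widehat 1) = \mu(x) + \mu(x^T)$, which is positive because $D \leq r x$. We define $\rk(X) = \mu(\widehat X)/\kappa$. Since $N(\xi_1, \ldots, \xi_r) = (0, N, 0)$, the required formula holds. It remains to verify the axioms.

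	Axiom (S1) is clear. Up to the order of rows and columns, the map $X \mapsto \widehat X$ acts entry by entry. It therefore preserves block diagonal and block triangular shapes. This gives (S3). It also gives (S4), because a block triangular pencil degenerates to the sum of its diagonal blocks: multiply the first block row by $\eps$ and the first block column by $\eps^{-1}$.

	For (S2), let $X = (A, N, B)$ have size $p \times q$ and let $X' = (A', N', B')$ have size $q \times s$. There are matrices $Y$ and $Z$ over $\FF$ with $N' = (I_q \otimes x) Y$ and $N = Z (I_q \otimes x^T)$. Then $(A \otimes x) Y = AN'$ and $Z (B' \otimes x^T) = N B'$, and hence
	\[
		\widehat{XX'} = \widehat X \begin{pmatrix} A' \otimes I_r & Y \\ 0 & B' \end{pmatrix} = \begin{pmatrix} A & Z \\ 0 & B \otimes I_r \end{pmatrix} \widehat{X'}.
	\]
	So $\widehat{XX'}$ is a restriction of both $\widehat X$ and $\widehat{X'}$.
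\end{proof}

\subsection{From rank inequalities to degenerations}

\begin{lemma}\label{lem:separation}
	Let $M$ be a pencil such that $\mu(M) \geq 1$ for every monotone $\mu$ with $\mu(D) = 1$. For every rational number $0 < \gamma < 1$ there are a pencil $U$ and positive integers $k$ and $k' = \gamma k$ such that $k' D \oplus U \degleq kM \oplus U$.
\end{lemma}
\begin{proof}
	Let $V$ be the rational vector space with one basis vector $[N]$ for every pencil $N$. Let $\mathcal{C}_0$ be the set of vectors $\sum_i [N_i] - \sum_j [N'_j]$ such that $\bigoplus_j N'_j \degleq \bigoplus_i N_i$, where both families are finite and may be empty. This set is closed under addition. So the set $\mathcal{C}$ of its positive rational multiples is a convex cone. It contains every $[N]$. Define
	\[
		p(v) = \inf \{ t \in \QQ : t[D] - v \in \mathcal{C} \}.
	\]
	We have $p(v) < \infty$ since every pencil is a restriction of a multiple of $D$. We have $p(v) > -\infty$ since the rank over $\FF(x_1, \ldots, x_r)$ extends to a linear functional that is nonnegative on $\mathcal{C}$ and positive on $[D]$. The function $p$ is subadditive and positively homogeneous.

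	By the Hahn--Banach theorem there is a $\QQ$-linear map $\mu : V \to \RR$ with $\mu \leq p$ and $\mu(-[M]) = p(-[M])$. For $v \in \mathcal{C}$ we have $\mu(-v) \leq p(-v) \leq 0$, so $\mu$ is nonnegative on $\mathcal{C}$. It follows that $N \mapsto \mu([N])$ is a monotone. From $p([D]) \leq 1$ and $p(-[D]) \leq -1$ we get $\mu([D]) = 1$. The hypothesis now gives $p(-[M]) = -\mu([M]) \leq -1$, and therefore $[M] - \gamma [D] \in \mathcal{C}$.

	Clearing denominators, we find positive integers $k$ and $k' = \gamma k$ with
	\[
		k[M] - k'[D] = \sum_i [N_i] - \sum_j [N'_j], \qquad U \coloneqq \bigoplus_j N'_j \degleq \bigoplus_i N_i.
	\]
	The first equation says that $k'D \oplus \bigoplus_i N_i$ and $kM \oplus U$ consist of the same blocks. Hence $k'D \oplus U \degleq kM \oplus U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:duality}]
	We may assume $r \geq 1$. Let $u_1, \ldots, u_r$ be as in Definition~\ref{def:ngr} and let $M = \sum_i f(u_i) x_i$. By Lemma~\ref{lem:realize} and \eqref{eq:main}, every monotone with $\mu(D) = 1$ satisfies $\mu(M) \geq 1$. Choose a rational number $\gamma$ with $1 - \delta < \gamma < 1$, and let $k$, $k'$ and $U$ be given by Lemma~\ref{lem:separation}. Applying that degeneration $j$ times gives
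	\[
		jk' D \oplus U \degleq jk M \oplus U.
	\]

	We now remove $U$. Inequality \eqref{eq:main} for $R = \FF$ shows that the matrices $f(u_i)$ are linearly independent. So each variable $x_i$ is a linear combination of entries of $M$. Therefore $D$, and then also $U$, is a restriction of a multiple of $M$, say $U \leq cM$. We obtain $jk' D \degleq (jk + c) M$, and $jk' \geq (1-\delta)(jk+c)$ for large $j$. As a tensor, $M$ is a restriction of $f$. This proves the claim.
\end{proof}

To pass to the asymptotic subrank we use Strassen's duality. A \emph{spectral point} is a map $\phi$ from tensors to $\RR_{\geq 0}$ that is additive under direct sum, multiplicative under Kronecker product, monotone under restriction, and satisfies $\phi(\langle 1 \rangle) = 1$.

\begin{theorem}[Strassen \cite{Str88}]\label{th:strassen}
	Every spectral point is monotone under degeneration. For every tensor $f$, the asymptotic subrank $\asympsubrank(f)$ is the minimum of $\phi(f)$ over all spectral points $\phi$.
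\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:sandwich}]
	Let $r = \NGR(f)$ and let $\phi$ be a spectral point. The function $m \mapsto \phi(E_m)$ is completely multiplicative and nondecreasing, and it lies between $1$ and $m$. So $\phi(E_m) = m^a$ for some $0 \leq a \leq 1$. For every $0 < \delta < 1$, Theorem~\ref{th:duality} gives
	\[
		\phi(f) \geq r\, (m'/m)^a \geq r (1 - \delta).
	\]
	Hence $\phi(f) \geq r$, and $\asympsubrank(f) \geq r$ by Theorem~\ref{th:strassen}. Together with Proposition~\ref{prop:basic} this proves the inequalities. Applied to $f^{\otimes n}$ they read $\subrank(f^{\otimes n}) \leq \NGR(f^{\otimes n}) \leq \asympsubrank(f)^n$, which gives the limit and the supremum.
\end{proof}

\section{General tensors}\label{sec:general}

In Section~\ref{sec:asymptotic} we found that question \eqref{eq:question} asks whether geometric rank and noncommutative geometric rank have the same growth rate. In this section we prove that the two parameters themselves are far apart. From now on the field is $\CC$. A property holds for a \emph{very general} tensor if it holds outside a countable union of proper subvarieties.

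\begin{theorem}\label{th:general}
	There is an absolute constant $C$ such that, for every $d \geq 2$, a very general tensor $f \in (\CC^d)^{\otimes 3}$ has the following property. For all positive integers $r$, $m$ and $m'$,
	\begin{equation}\label{eq:general}
		\text{if } \langle r \rangle \otimes E_{m'} \degleq f \otimes E_m, \text{ then } r \Bigl(\frac{m'}{m}\Bigr)^{2/3} \leq C (d^2 \log d)^{1/3}.
	\end{equation}
	In particular, $\NGR(f) \leq C (d^2 \log d)^{1/3}$.
\end{theorem}

The quantity $r (m'/m)^{2/3}$ has a direct meaning. The uniform quantum functional takes the value $m^{2/3}$ on $E_m$ \cite{CVZ23}. For any spectral point $\phi$ with these values, $r (m'/m)^{2/3}$ is the lower bound on $\phi(f)$ that the degeneration provides. Theorem~\ref{th:general} thus says that no degeneration of this shape improves the exponent in Strassen's bound $\asympsubrank(f) \geq d^{2/3}$.

\subsection{Expanding tensors}

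We write $\|X\|$ for the operator norm of a matrix and $\|X\|_2$ for its Frobenius norm. We write $\sigma_\rho(X)$ for its $\rho$th largest singular value, which is zero if $\rho > \rank X$.

\begin{definition}[Expanding tensor]
	A tuple $T_1, \ldots, T_h$ of $d \times d$ matrices is a \emph{$\lambda$-expander} if
	\[
		\Bigl\| \frac{1}{hd} \sum_{j=1}^h T_j X T_j^* - \frac{\tr X}{d}\, I_d \Bigr\|_2 \leq \lambda \|X\|_2 \quad \text{for all } X \in \CC^{d \times d}.
	\]
	A tensor $f \in (\CC^d)^{\otimes 3}$ is \emph{$(h, \lambda)$-expanding} if $f(u_1), \ldots, f(u_h)$ is a $\lambda$-expander for all orthonormal vectors $u_1, \ldots, u_h$.
\end{definition}

Theorem~\ref{th:general} follows from a deterministic and a probabilistic statement.

\begin{theorem}\label{th:expanding}
	Let $f \in (\CC^d)^{\otimes 3}$ be $(h, \lambda)$-expanding and let $r > h \geq 1$. If $\langle r \rangle \otimes E_{m'} \degleq f \otimes E_m$, then $(r - h)\, m' \leq 4 \lambda d m$.
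\end{theorem}

\begin{proposition}\label{prop:gaussian}
	There is an absolute constant $C_0$ such that the following holds for all $d \geq 2$ and $1 \leq h \leq d$. A tensor in $(\CC^d)^{\otimes 3}$ with independent standard complex Gaussian entries is $(h, C_0 \sqrt{(\log d)/h})$-expanding with probability at least $1/2$.
\end{proposition}
\begin{proof}
	The proof is given in Appendix~\ref{app:gaussian}.
\end{proof}

\subsection{Balancing the catalyst}

Suppose that linear maps on the second and third leg of $f \otimes E_m$ nearly annihilate a family of slices that forms an expander. We will show that they then nearly annihilate \emph{every} matrix $W \otimes I_m$, up to an error of small rank. This takes three lemmas.

We write an operator on $\CC^d \otimes \CC^m$ as $P = \sum_{a,b} P_{ab} \otimes e_a e_b^T$ with $d \times d$ blocks $P_{ab}$. For $0 < \eta < 1$ we call $P$ \emph{$\eta$-flat} if $0 \preceq P \preceq I$ and $\tr P_{ab} = \eta d\, \delta_{ab}$ for all $a$ and $b$. The last condition says that the partial trace of $P$ over $\CC^d$ is $\eta d\, I_m$.

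\begin{lemma}\label{lem:balance}
	Let $P$ be a positive definite operator on $\CC^d \otimes \CC^m$ and let $0 < \eta < 1$. There is an invertible $m \times m$ matrix $G$ such that, with $P_G = (I_d \otimes G)^* P (I_d \otimes G)$, the operator $P_G (I + P_G)^{-1}$ is $\eta$-flat.
\end{lemma}
\begin{proof}
	On invertible matrices consider the function
	\[
		\psi(G) = \log \det (I + P_G) - \eta d \log \det (G^* G).
	\]
	Choose $c > 0$ with $P \succeq cI$. If $s_1, \ldots, s_m$ are the singular values of $G$, then
	\[
		\psi(G) \geq d \sum_{a=1}^m \bigl( \log(1 + c s_a^2) - \eta \log s_a^2 \bigr).
	\]
	Each summand is bounded below and tends to infinity as $s_a \to 0$ or $s_a \to \infty$. So $\psi$ attains its minimum at some $G$. For every Hermitian $m \times m$ matrix $H$, the derivative of $\psi(G e^{tH/2})$ at $t = 0$ vanishes. This means that
	\[
		\tr \bigl( P_G (I + P_G)^{-1} (I_d \otimes H) \bigr) = \eta d \tr H,
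	\]
	which is the condition on the partial trace. The eigenvalues of $P_G (I + P_G)^{-1}$ lie between $0$ and $1$.
\end{proof}

The second lemma is an expander mixing lemma. It is essential that it holds for every matrix $S$, however ill-conditioned.

\begin{lemma}\label{lem:mixing}
	Let $T_1, \ldots, T_h$ be a $\lambda$-expander and let $P$ and $Q$ be $\eta$-flat. For every $m \times m$ matrix $S$ we have
	\[
		\frac{1}{hd} \sum_{j=1}^h \tr \bigl( P\, (T_j \otimes S)\, Q\, (T_j \otimes S)^* \bigr) \geq \eta (\eta - \lambda)\, d\, \|S\|_2^2.
	\]
\end{lemma}
\begin{proof}
	Conjugation by $I_d \otimes U$, with $U$ unitary, preserves flatness. By the singular value decomposition we may thus assume $S = \diag(s_1, \ldots, s_m)$ with all $s_a \geq 0$. Let $\Phi(X) = \frac{1}{hd} \sum_j T_j X T_j^*$. The left-hand side equals
	\[
		\sum_{a,b} s_a s_b \tr \bigl( P_{ba} \Phi(Q_{ab}) \bigr).
	\]
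	If we replace each $\Phi(Q_{ab})$ by $(\tr Q_{ab}) I_d / d$, then this sum becomes $\eta^2 d \|S\|_2^2$. The error that we make is at most
	\[
		\lambda \sum_{a,b} s_a s_b \|P_{ba}\|_2 \|Q_{ab}\|_2 \leq \lambda \Bigl( \sum_{a} s_a^2 \sum_b \|P_{ba}\|_2^2 \Bigr)^{1/2} \Bigl( \sum_{b} s_b^2 \sum_a \|Q_{ab}\|_2^2 \Bigr)^{1/2}.
	\]
	Since $P^2 \preceq P$, we have $\sum_b \|P_{ba}\|_2^2 = \tr (P^2)_{aa} \leq \tr P_{aa} = \eta d$. In the same way $\sum_a \|Q_{ab}\|_2^2 \leq \eta d$. So the error is at most $\lambda \eta d \|S\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:singular}
	Let $T_1, \ldots, T_h$ be a $\lambda$-expander, let $\lambda < \eta < 1$, and let $\rho > 4 \eta d m$ be an integer. For every $d \times d$ matrix $W$, every matrix $L$ with $dm$ columns and every matrix $R$ with $dm$ rows,
	\[
		\sigma_\rho \bigl( L (W \otimes I_m) R \bigr)^2 \leq \frac{\|W\|^2}{\eta (\eta - \lambda) h d^2} \sum_{j=1}^h \| L (T_j \otimes I_m) R \|_2^2.
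	\]
\end{lemma}
\begin{proof}
	Neither side changes if we replace $L$ by $(L^* L)^{1/2}$ and $R$ by $(R R^*)^{1/2}$. So we may assume that $L$ and $R$ are square, and by continuity that they are invertible. Apply Lemma~\ref{lem:balance} to $L^* L$ and to $R R^*$, and let $G$ and $G'$ be the resulting matrices. Set
	\[
		\tilde L = L (I_d \otimes G), \qquad \tilde R = (I_d \otimes G')^* R, \qquad S = G^{-1} (G'^*)^{-1}.
	\]
	Then $L (X \otimes I_m) R = \tilde L (X \otimes S) \tilde R$ for every $X$, and the operators
	\[
		P = \tilde L^* \tilde L\, (I + \tilde L^* \tilde L)^{-1}, \qquad Q = \tilde R \tilde R^* (I + \tilde R \tilde R^*)^{-1}
	\]
	are $\eta$-flat. We have $0 \preceq P \preceq \tilde L^* \tilde L$ and $0 \preceq Q \preceq \tilde R \tilde R^*$. Therefore, by Lemma~\ref{lem:mixing},
	\begin{equation}\label{eq:S}
		\sum_j \| L (T_j \otimes I_m) R \|_2^2 \geq \sum_j \tr \bigl( P (T_j \otimes S) Q (T_j \otimes S)^* \bigr) \geq \eta (\eta - \lambda) h d^2 \|S\|^2.
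	\end{equation}

	Every singular value of $\tilde L$ that exceeds $1$ contributes more than $1/2$ to $\tr P = \eta d m$. Hence $\tilde L = L_1 + L_2$ with $\|L_1\| \leq 1$ and $\rank L_2 \leq 2 \eta d m$. Similarly $\tilde R = R_1 + R_2$ with $\|R_1\| \leq 1$ and $\rank R_2 \leq 2 \eta d m$. The matrix $\tilde L (W \otimes S) \tilde R$ then differs from $L_1 (W \otimes S) R_1$ by a matrix of rank at most $4 \eta d m < \rho$. So its $\rho$th singular value is at most $\|W\| \|S\|$, and \eqref{eq:S} gives the claim.
\end{proof}

\subsection{Obstructing the degeneration}

It remains to deal with the map on the first leg, which may be ill-conditioned too. We do this by choosing with care which slices to annihilate.

\begin{proof}[Proof of Theorem~\ref{th:expanding}]
	Substitute for $\eps$ a sequence of nonzero numbers tending to $0$. We obtain a sequence of tuples $(v_1, \ldots, v_r, L, R)$, with $v_i \in \CC^d$, along which
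	\begin{equation}\label{eq:limit}
		L \bigl( f(v_i) \otimes I_m \bigr) R \longrightarrow e_i e_i^T \otimes I_{m'} \qquad (1 \leq i \leq r).
	\end{equation}
	We omit the index of the sequence. The limits are linearly independent, so we may assume that $v_1, \ldots, v_r$ are linearly independent in every term.

	Choose $J \subseteq [r]$ of size $h$ such that the parallelepiped spanned by $(v_i)_{i \in J}$ has maximal volume. After passing to a subsequence, $J$ is the same in every term. Let $V$ be the span of $(v_i)_{i \in J}$. For $i \in J$ let $V_i$ be the span of the other $h - 1$ of these vectors, and let $\tau_i = \dist(v_i, V_i)$. We multiply all of $v_1, \ldots, v_r$ by one positive scalar and $L$ by its inverse, so that $\min_{i \in J} \tau_i = 1$. This does not affect \eqref{eq:limit}.

	For a vector $v = \sum_{i \in J} c_i v_i$ we have
	\begin{equation}\label{eq:coeff}
		|c_i| \tau_i = \dist(v, V_i).
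	\end{equation}
	In particular, every unit vector in $V$ has coefficients $|c_i| \leq 1$. Next let $k \notin J$, and let $v'_k$ be the orthogonal projection of $v_k$ onto $V$. Maximality of the volume gives $\dist(v_k, V_i) \leq \tau_i$ for all $i \in J$. This has two consequences. First, $\|v_k - v'_k\| \leq \min_i \tau_i = 1$. Second, $\dist(v'_k, V_i) \leq \tau_i$, so by \eqref{eq:coeff} the coefficients of $v'_k$ also have absolute value at most $1$.

	Let $u_1, \ldots, u_h$ be an orthonormal basis of $V$, and set
	\[
		T_j = f(u_j), \qquad W = f \Bigl( \sum_{k \notin J} (v_k - v'_k) \Bigr).
	\]
	In every term $T_1, \ldots, T_h$ is a $\lambda$-expander, and $\|W\|$ is bounded along the sequence. Let $\rho = (r-h) m'$. Let $L'$ and $R'$ consist of those $\rho$ rows of $L$ and those $\rho$ columns of $R$ that belong to the blocks $k \notin J$. By \eqref{eq:limit} and the bounds on the coefficients,
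	\[
		L' (T_j \otimes I_m) R' \longrightarrow 0 \quad (1 \leq j \leq h), \qquad L' (W \otimes I_m) R' \longrightarrow I_\rho.
	\]
	The second limit shows that $\rho \leq dm$, so we are done if $\lambda \geq 1$. Otherwise let $\lambda < \eta < 1$. If $\rho > 4 \eta d m$, then Lemma~\ref{lem:singular} implies that $\sigma_\rho(L'(W \otimes I_m)R')$ tends to $0$, whereas it tends to $1$. Hence $\rho \leq 4 \eta d m$. Letting $\eta$ tend to $\lambda$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
	Fix $r$, $m$ and $m'$, and let $Y$ be the set of tensors $f$ with $\langle r \rangle \otimes E_{m'} \degleq f \otimes E_m$. If we bound the degrees of the Laurent polynomials in the degeneration, then we get a constructible set, by Chevalley's theorem. So $Y$ is a countable union of constructible sets. Since there are countably many triples $(r, m, m')$, it suffices to prove the bound in \eqref{eq:general} under the assumption that one of these sets is Zariski dense.

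	Under this assumption $Y$ contains a nonempty Zariski open set, so a Gaussian tensor lies in $Y$ with probability one. Comparing flattening ranks gives $r \leq d$ and $r m' \leq d m$. This settles the case $r = 1$. For $r \geq 2$ let $h = \lfloor r/2 \rfloor \geq r/3$. By Proposition~\ref{prop:gaussian}, some tensor in $Y$ is $(h, C_0 \sqrt{(\log d)/h})$-expanding. Theorem~\ref{th:expanding} gives
	\[
		\frac{r m'}{2} \leq 4 C_0\, d m \sqrt{\frac{3 \log d}{r}},
	\]
	that is, $r^3 (m'/m)^2 \leq 192\, C_0^2\, d^2 \log d$. This proves \eqref{eq:general}. The bound on $\NGR(f)$ follows from \eqref{eq:general} and Theorem~\ref{th:duality}, by letting $\delta$ tend to $0$.
\end{proof}

We end with what remains open. By Proposition~\ref{prop:basic} and \cite{DMZ24}, a very general tensor has $\NGR(f) = \Omega(\sqrt d)$, and we do not know the true exponent between $1/2$ and $2/3$. More importantly, Theorem~\ref{th:general} concerns a single copy of $f$ and gives no upper bound on $\asympsubrank(f)$. By Theorem~\ref{th:sandwich}, question \eqref{eq:question} has a negative answer for a very general $f$ exactly if $\NGR(f^{\otimes n}) \leq (d - c)^n$ for some $c > 0$ and all $n$. Our proof does not extend to $f^{\otimes n}$, because its expansion does not improve with $n$: an operator that acts on one factor is contracted only by a constant, and the permutations of the factors are exact symmetries.

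\phantomsection
\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{GGOW20}

\bibitem[ALP26]{ALP26}
J.~Alman, B.~Li and K.~Pratt.
The edge of the asymptotic spectrum of tensors.
arXiv:2604.01386, 2026.

\bibitem[CFTZ21]{CFTZ21}
M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam.
Symmetric subrank of tensors and applications.
arXiv:2104.01130, 2021.

\bibitem[CVZ23]{CVZ23}
M.~Christandl, P.~Vrana and J.~Zuiddam.
Universal points in the asymptotic spectrum of tensors.
\emph{J. Amer. Math. Soc.} 36, 2023.

\bibitem[CM22]{CM22}
A.~Cohen and G.~Moshkovitz.
Structure vs.\ randomness for bilinear maps.
\emph{Discrete Anal.}, 2022. arXiv:2102.04657.

\bibitem[DMZ24]{DMZ24}
H.~Derksen, V.~Makam and J.~Zuiddam.
Subrank and optimal reduction of scalar multiplications to generic tensors.
\emph{J. London Math. Soc.} 110, 2024.

\bibitem[Ele17]{Ele17}
G.~Elek.
Infinite dimensional representations of finite dimensional algebras and amenability.
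\emph{Math. Ann.} 369, 2017. arXiv:1512.03959.

\bibitem[FR04]{FR04}
M.~Fortin and C.~Reutenauer.
Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
\emph{S\'em. Lothar. Combin.} 52, 2004.

\bibitem[GGOW20]{GGOW20}
A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson.
Operator scaling: theory and applications.
\emph{Found. Comput. Math.} 20, 2020.

\bibitem[GH76]{GH76}
K.~R.~Goodearl and D.~Handelman.
Rank functions and $K_0$ of regular rings.
\emph{J. Pure Appl. Algebra} 7, 1976.

\bibitem[Has07]{Has07}
M.~B.~Hastings.
Random unitaries give quantum expanders.
\emph{Phys. Rev. A} 76, 2007.

\bibitem[HL23]{HL23}
T.~F.~Hung and H.~Li.
Malcolmson semigroups.
\emph{J. Algebra}, 2023. arXiv:2201.01432.

\bibitem[JL21]{JL21}
A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez.
On the space of Sylvester matrix rank functions.
arXiv:2012.15844.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness.
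The length of vectors in representation spaces.
In \emph{Algebraic Geometry}, Lecture Notes in Math.\ 732, Springer, 1979.

\bibitem[KMZ23]{KMZ23}
S.~Kopparty, G.~Moshkovitz and J.~Zuiddam.
Geometric rank of tensors and subrank of matrix multiplication.
\emph{Discrete Anal.}, 2023. arXiv:2002.09472.

\bibitem[Li26]{Li26}
B.~Li.
Semidirect sums of tensors and the matrix multiplication exponent.
arXiv:2611.04175, 2026.

\bibitem[LZ08]{LZ08}
A.~Lubotzky and E.~Zelmanov.
Dimension expanders.
\emph{J. Algebra} 319, 2008.

\bibitem[Mal80]{Mal80}
P.~Malcolmson.
Determining homomorphisms to skew fields.
\emph{J. Algebra} 64, 1980.

\bibitem[OAI26]{OAI26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Pis14]{Pis14}
G.~Pisier.
Quantum expanders and geometry of operator spaces.
\emph{J. Eur. Math. Soc.} 16, 2014.

\bibitem[RZ21]{RZ21}
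R.~Robere and J.~Zuiddam.
Amortized circuit complexity, formal complexity measures, and catalytic algorithms.
In \emph{Proceedings of FOCS}, 2021.

\bibitem[Str87]{Str87}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.} 375/376, 1987.

\bibitem[Str88]{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.} 384, 1988.

\bibitem[Str91]{Str91}
V.~Strassen.
Degeneration and complexity of bilinear maps: some asymptotic spectra.
\emph{J. Reine Angew. Math.} 413, 1991.

\bibitem[Tro15]{Tro15}
J.~A.~Tropp.
An introduction to matrix concentration inequalities.
\emph{Found. Trends Mach. Learn.} 8, 2015.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Gaussian tensors are expanding}\label{app:gaussian}

In this appendix we prove Proposition~\ref{prop:gaussian}. For a fixed family of slices the estimate is well known. We need it for all orthonormal families at once. The letter $C$ denotes absolute constants, which may change from line to line.

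We use three standard facts. Let $\gamma = (\gamma_k)$ be a vector of independent standard complex Gaussians, so that $\EE |\gamma_k|^2 = 1$.
\begin{enumerate}[(i)]
	\item If the $B_k$ are $N \times N$ matrices with $\|\sum_k B_k B_k^*\| \leq v$ and $\|\sum_k B_k^* B_k\| \leq v$, then $\EE \| \sum_k \gamma_k B_k \| \leq \sqrt{2 v \log (2N)}$. This is \cite[Theorem~4.1.1]{Tro15}, applied to the real and imaginary parts of the $\gamma_k$.
	\item If $F_1, \ldots, F_K$ are real $s$-Lipschitz functions, then $\EE \max_i F_i(\gamma) \leq \max_i \EE F_i(\gamma) + C s \sqrt{\log K}$. This follows from Gaussian concentration \cite[Chapter~5]{Ver18}.
	\item The unit ball of a complex normed space of dimension $N$ contains a $\delta$-net of size at most $(1 + 2/\delta)^{2N}$, by comparing volumes \cite[Chapter~4]{Ver18}.
\end{enumerate}

For tensors $f, g \in (\CC^d)^{\otimes 3}$ and $d \times h$ matrices $U, V$ with columns $u_j, v_j$, define
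\[
	B(f, g; U, V) = \sum_{j=1}^h f(u_j) \otimes \overline{g(v_j)}, \qquad \beta(f, g) = \max_{\|U\|, \|V\| \leq 1} \|B(f, g; U, V)\|.
\]
The $d^2 \times d^2$ matrix $B(f, g; U, V)$ represents the map $X \mapsto \sum_j f(u_j) X g(v_j)^*$. Let $s(g)$ be the maximum of $|y^* g(v) z|$ over unit vectors $v$, $y$ and $z$.

\begin{lemma}\label{lem:decoupled}
	If $f$ and $g$ are independent standard Gaussian tensors, then $\EE \beta(f, g) \leq C d \sqrt{h \log d}$.
\end{lemma}
\begin{proof}
	First fix $g$, $U$ and $V$ with $\|U\|, \|V\| \leq 1$. Write $s = s(g)$ and $B = B(f, g; U, V)$. We have
	\[
		B = \sum_{a,b,c} f_{abc}\, e_b e_c^T \otimes G_a, \qquad \text{where } G_a = \sum_j U_{aj}\, \overline{g(v_j)}.
	\]
	Since $\|U\| \leq 1$ and $\|g(v_j)\| \leq s$, both $\sum_a G_a G_a^*$ and $\sum_a G_a^* G_a$ have norm at most $h s^2$. So (i) applies with $v = d h s^2$ and gives
	\[
		\EE_f \|B\| \leq C s \sqrt{d h \log d}.
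	\]

	We claim that $f \mapsto \|B\|$ is $s$-Lipschitz. As it is a seminorm, it suffices to show that $\|B\| \leq s \|f\|_2$. Let $\|X\|_2 = \|Y\|_2 = 1$. By the Cauchy--Schwarz inequality,
	\[
		\Bigl| \sum_j \tr \bigl( Y^* f(u_j) X g(v_j)^* \bigr) \Bigr|^2 \leq \Bigl( \sum_j \|f(u_j)\|_2^2 \Bigr) \Bigl( \sum_j \| Y g(v_j) X^* \|_2^2 \Bigr).
	\]
	The first factor is at most $\|f\|_2^2$. For the second, take spectral decompositions $Y^* Y = \sum_k p_k\, y_k y_k^*$ and $X^* X = \sum_l q_l\, z_l z_l^*$, in which $p$ and $q$ are probability vectors. Then
	\[
		\sum_j \| Y g(v_j) X^* \|_2^2 = \sum_{k,l} p_k q_l \sum_j | y_k^*\, g(v_j)\, z_l |^2 \leq s^2,
	\]
	because $v \mapsto y_k^* g(v) z_l$ is a linear form of norm at most $s$ and $\|V\| \leq 1$. This proves the claim.

	By (iii), the unit ball of $d \times h$ matrices in the operator norm contains a $1/4$-net of size at most $9^{2dh}$. Since $B$ is real-bilinear in $(U, V)$, the number $\beta(f, g)$ is at most twice the maximum of $\|B\|$ over pairs from this net. Now (ii) gives
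	\[
		\EE_f\, \beta(f, g) \leq C s(g) \sqrt{d h \log d}.
	\]
	Finally, $s(g)$ is at most twice the maximum of $|y^* g(v) z|$ over triples from a $1/6$-net in the unit ball of $\CC^d$. Each of these functions of $g$ is $1$-Lipschitz and has mean at most $1$. So (ii) and (iii) give $\EE s(g) \leq C \sqrt d$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
	Let $U$ range over the $d \times h$ matrices with orthonormal columns. For such $U$, the matrix $\EE B(f, f; U, U)$ represents the map $X \mapsto h (\tr X) I_d$. So $f$ is $(h, Z/(hd))$-expanding, where
	\[
		Z = \max_U \bigl\| B(f, f; U, U) - \EE B(f, f; U, U) \bigr\|.
	\]
	Let $g$ be an independent copy of $f$. Then $f' = (f + g)/\sqrt 2$ and $g' = (f - g)/\sqrt 2$ are again independent standard Gaussian tensors, and
	\[
		B(f, f; U, U) - B(g, g; U, U) = B(f', g'; U, U) + B(g', f'; U, U).
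	\]
	By Jensen's inequality and Lemma~\ref{lem:decoupled},
	\[
		\EE Z \leq \EE \beta(f', g') + \EE \beta(g', f') \leq C d \sqrt{h \log d}.
	\]
	By Markov's inequality, $Z/(hd) \leq 2C \sqrt{(\log d)/h}$ with probability at least $1/2$.
\end{proof}

\end{document}
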